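\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}

\title{Composite Ramsey Theorems without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowen proved that linear and geometric Rado families stay Ramsey after any
number of compositions with the pattern $\{a,ab,a+p(b)\}$, even if $a$ must
range over an infinite set in the last composition. We give a short proof of
the full theorem. The three color focusing trees of the original argument, and
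the tower of polynomial spaces carrying them, are replaced by one
multiplicative property of a family that is inherited under composition. The
main new step is to fix a representative of each color in advance. In the
simplest case, this produces a monochromatic $A\cup(A+B)\cup AB$, with $A$
infinite and $B$ of any finite size, from a single application of van der
Waerden's theorem.
\end{abstract}

\section{Introduction}

This paper concerns a way of building new Ramsey families from old ones.

\begin{definition}
A family $\B$ of subsets of $\N=\{1,2,\dots\}$ is \textbf{Ramsey} if every
finite coloring of $\N$ makes some member of $\B$ monochromatic.
\end{definition}

Let $M$ be an integer matrix with $s$ columns such that $Mx=0$ has a
monochromatic solution in every finite coloring of $\N$. These matrices were
determined by Rado \cite{Rado}. The sets $\{x_1,\dots,x_s\}\subset\N$ with
$Mx=0$ form the \textbf{linear Rado family} of $M$, and those with
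$\prod_u x_u^{M_{vu}}=1$ for every row $v$ form its \textbf{geometric Rado
family}. Bowen \cite{Bowen} also counts the family $\binom{\N}{m}$ of all
$m$-element sets as a linear Rado family. To cover all such variants, we call
\textbf{linear} any Ramsey family of nonempty finite sets that is closed under
the dilations $B\mapsto nB$, $n\in\N$.

Let $P\subset z\Q[z]$ be a finite set of polynomials. This includes the case
of integral polynomials, whose constant terms have to vanish because
$\{a,a+1\}$ is not Ramsey. For $m\in\N\cup\{\infty\}$ put
\[
 A*_PB=A\cup AB\cup\big(A+P(B)\big),\qquad
 \B[m,P]=\Big\{A*_PB:\ A\in\tbinom{\N}{m},\ B\in\B\Big\},
\]
where we keep only the sets that lie in $\N$. We prove the following.

\begin{theorem}[Bowen {\cite[Theorem 1.2]{Bowen}}]\label{thm:main}
Let $\T$ be the smallest collection of families such that:
\begin{enumerate}
\item all linear families and all geometric Rado families belong to $\T$;
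\item if $\B\in\T$, $m\in\N$ and $P\subset z\Q[z]$ is finite, then
$\B[m,P]\in\T$.
\end{enumerate}
Then $\B[\infty,P]$ is Ramsey for every $\B\in\T$ and every finite
$P\subset z\Q[z]$.
\end{theorem}

For example, take $\B=\binom{\N}{m}$ and $P=\{z\}$. One composition gives a
monochromatic set $A\cup(A+B)\cup AB$ with $A$ infinite and $|B|=m$. This
extends Moreira's theorem on $\{x,x+y,xy\}$ \cite{Moreira} and addresses a
question of Kra, Moreira, Richter and Robertson \cite[Question 8.4]{KMRR}.
Further compositions give $m$-element sets $A_1,\dots,A_n$ for which all the
numbers
\[
 a_1\circ_1\big(a_2\circ_2(\cdots(a_{n-1}\circ_{n-1}a_n)\cdots)\big),
 \qquad a_i\in A_i,\quad \circ_i\in\{+,\cdot\},
\]
have one color.

Bowen treats linear, geometric and composite families separately. Each case
has its own color focusing tree, and each composition moves the problem to a
new space of polynomials whose coefficients are quotients of earlier ones.
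Shorter proofs are known for special cases. Adhikari and Goswami \cite{AG}
obtain $A\cup(A+B)\cup AB$ by applying a version of Moreira's theorem to an
auxiliary coloring, and Goswami \cite{Goswami} handles images of partition
regular matrices in the same way. Neither paper treats geometric families or
repeated composition. Zhang and Zhuge \cite{ZZ} have recently found
monochromatic $(A+B)\cup AB$ with both sets infinite, by a long ergodic
argument specific to that pattern.

Our proof is an induction on a single property, which we call being good
(Definition \ref{def:good}). It concerns colorings of one fixed semiring of
polynomials, and it involves neither $P$ nor piecewise syndetic sets. We carry
out one construction, which shows that the composite of a good family is
Ramsey in a slightly strengthened sense. Choosing a representative of each
color then shows in a few lines that the composite is good again. The only
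substantial result we quote is the polynomial van der Waerden theorem.

Several ingredients are borrowed. The nested piecewise syndetic sets in Claim
\ref{claim:chain} are Moreira's \cite{Moreira}, in Bowen's arrangement, where
the sets themselves are never dilated. Passing to polynomials in order to
iterate is also Bowen's idea, and Lemma \ref{lem:geometric} is the
multiplicative part of his argument for geometric families. Alweiss
\cite{Alweiss} used the semiring of polynomials with nonnegative coefficients
as a universal setting for sum-product patterns. Coloring a finite set of
multipliers obtained by compactness is the device of \cite{AG,Goswami}. What
we believe to be new is the inductive property, together with the use of
representatives in Proposition \ref{prop:concrete} and Lemma \ref{lem:reps}.
The latter is a relative of the familiar fact that multiplicatively syndetic
sets contain a member of every linear family.

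\section{Notation and technical background}

Operations on sets are elementwise, so that $P(B)=\{p(b):p\in P,\ b\in B\}$,
and $[r]=\{1,\dots,r\}$. By \emph{compactness} we mean the following
principle: if a collection of finite sets has a monochromatic member in every
$r$-coloring of the ground set, then so does some finite subcollection. The
three lemmas of this section are standard, and we include their proofs for
completeness.

\subsection{Polynomials and copies}

Let $R_k=\Z[t_1,\dots,t_k]$, let $S_k$ be the set of nonzero elements of $R_k$
with nonnegative coefficients, and let $S=\bigcup_{k\ge0}S_k$. Thus $R_0=\Z$
and $S_0=\N$. Each $S_k$ is closed under sums and products.

\begin{definition}
A finite set $B\subset S$ is a \textbf{copy} of a family $\B$ if it becomes a
member of $\B$ whenever the variables are given integer values that are at
least $2$.
\end{definition}

For instance, $\{t_1,t_2,t_1t_2\}$ is a copy of the geometric Rado family
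$\{x,y,xy\}$. Two facts are immediate from the definition. A copy of $\B$
inside $S_0$ is just a member of $\B$. Substituting elements of $2S_k$ for all
the variables turns a copy of $\B$ into a copy of $\B$ inside $S_k$.

\subsection{Piecewise syndetic sets and van der Waerden's theorem}

A subset of $R_k$ is \textbf{thick} if it contains a translate of every finite
subset of $R_k$. A set $X\subseteq R_k$ is \textbf{piecewise syndetic} if
$X+H$ is thick for some finite $H\subset R_k$. Piecewise syndetic sets are
infinite, and their translates are piecewise syndetic. The set $S_k$ is thick,
since adding a polynomial with large coefficients moves any finite set into
it.

\begin{lemma}[Brown \cite{Brown}]\label{lem:brown}
Every finite coloring of a piecewise syndetic set has a piecewise syndetic
color class.
\end{lemma}

\begin{proof}
It is enough to consider two classes $Y,Z$. Let $(Y\cup Z)+H$ be thick, with
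$H$ finite. If $Y+H$ is not thick, some finite set $K$ has no translate inside
it. Given a finite set $E$, choose $g$ with $g+E+K\subseteq(Y\cup Z)+H$. For
each $e\in E$ the set $g+e+K$ meets $Z+H$, so $g+E\subseteq Z+(H-K)$. Hence
$Z+(H-K)$ is thick.
\end{proof}

\begin{theorem}[Bergelson and Leibman \cite{BL}]\label{thm:BL}
Let $Q$ be a finite set of polynomials in $z$ with coefficients in $\Z^l$ and
zero constant term. In any finite coloring of $\Z^l$ there are $w\in\Z^l$ and
$n\in\N$ such that $w+Q(n)$ is monochromatic.
\end{theorem}

The same holds with $R_k$ in place of $\Z^l$, because the coefficients of a
finite set $Q\subset zR_k[z]$ lie in a subgroup isomorphic to some $\Z^l$.

\begin{lemma}\label{lem:vdw}
Let $X\subseteq R_k$ be piecewise syndetic and let $Q\subset zR_k[z]$ be
finite. Then there are $n\in\N$ and a piecewise syndetic $Y\subseteq X$ with
$Y+Q(n)\subseteq X$.
\end{lemma}

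\begin{proof}
Assume that $0\in Q$, and let $X+H$ be thick, with $H$ finite. By compactness,
finitely many pairs $(w,n)$ suffice in Theorem \ref{thm:BL} for all
$|H|$-colorings of $R_k$. Let $W$ be the union of the corresponding sets
$w+Q(n)$. The set $T=\{y:y+W\subseteq X+H\}$ is thick. For $y\in T$, color
each $v\in W$ by some $h\in H$ with $y+v-h\in X$. This gives one of our pairs
$(w,n)$ and an $h\in H$ with $y+w-h+Q(n)\subseteq X$. By Lemma
\ref{lem:brown}, a single triple $(w,n,h)$ works for all $y$ in a piecewise
syndetic set $T'\subseteq T$. Take $Y=T'+w-h$.
\end{proof}

\subsection{Products of Ramsey families}

\begin{lemma}\label{lem:product}
Let $\mathcal E$ be a Ramsey family of finite sets. Every finite coloring of
$\N^\ell$ has a monochromatic box $E_1\times\dots\times E_\ell$ with all
$E_h\in\mathcal E$.
\end{lemma}

\begin{proof}
We induct on $\ell$, the case $\ell=1$ being the hypothesis. Let $\chi$ be an
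$r$-coloring of $\N^\ell$. Choose a finite $V\subset\N$ such that every
$r$-coloring of $V$ has a monochromatic member of $\mathcal E$. Color
$y\in\N^{\ell-1}$ by the function $\chi(y,\cdot):V\to[r]$, and take a
monochromatic box $E_1\times\dots\times E_{\ell-1}$. Its color is an
$r$-coloring of $V$, which supplies $E_\ell$.
\end{proof}

\section{A concrete case}

The use of representatives is easiest to see in the first example from the
introduction. Here we need only the linear van der Waerden theorem, and only
once. The next section does not depend on this one.

\begin{proposition}\label{prop:concrete}
For every $m\in\N$ and every finite coloring of $\N$ there are an infinite set
$A$ and an $m$-element set $B$ such that $A\cup AB\cup(A+B)$ is monochromatic.
\end{proposition}

\begin{proof}
Choose a piecewise syndetic $X\subseteq\N$ and
$\lambda_1,\dots,\lambda_r\in\N$ such that the sets $\lambda_cX$ are
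monochromatic in $r$ different colors, with $r$ as large as possible. By Lemma
\ref{lem:brown}, $r\geq1$. Name the colors so that $\lambda_cX$ has color $c$,
and put $\Lambda=\lambda_1\cdots\lambda_r$.

Lemma \ref{lem:vdw} gives $n\in\N$ and a piecewise syndetic $Y\subseteq X$
such that $Y+in\subseteq X$ for all $i\in[rm\Lambda^2]$. By Lemma
\ref{lem:brown} we may shrink $Y$ so that each of the sets $i\Lambda^2nY$,
$i\in[rm]$, is monochromatic. All their colors lie in $[r]$, since otherwise
$Y$ would contradict the maximality of $r$. So there is an $m$-element set
$I\subseteq[rm]$ of indices for which they have the same color $c\in[r]$. Let
\[
 A=\lambda_cY,\qquad B=\{i\Lambda^2n/\lambda_c:i\in I\}.
\]
Then $A$ and $AB$ have color $c$. So does $A+B$, because for $i\in I$
\[
 A+i\Lambda^2n/\lambda_c=\lambda_c\big(Y+i(\Lambda/\lambda_c)^2n\big)
 \subseteq\lambda_cX. \qedhere
\]
\end{proof}

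\section{The general case}

We will show that every family in $\T$ has the following property.

\begin{definition}\label{def:good}
A family $\B$ of nonempty finite sets is \textbf{good} if for every finite
coloring of $S$ there are $j\geq1$, an element $\lambda\in S_{j-1}$ and a copy
$B\subset t_jS_j$ of $\B$ such that $\{\lambda\}\cup\lambda B$ is
monochromatic.
\end{definition}

The point is that $B$ is divisible by a variable $t_j$ that does not occur in
$\lambda$. We can therefore give $\lambda$ its value first, and only then let
van der Waerden's theorem choose the value of $t_j$.

We begin with a criterion that covers both linear and composite families.

\begin{lemma}\label{lem:reps}
Suppose that for every $k\geq 1$, every coloring $S_k=C_1\cup\dots\cup C_r$
and all $\nu_1,\dots,\nu_r\in S_k$, one of the sets $\nu_cC_c$ contains a copy
of $\B$. Then $\B$ is good.
\end{lemma}

\begin{proof}
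Let $\psi:S\to[r]$ be a coloring, which we may assume is onto. Pick
$\lambda_c\in S$ of color $c$ for each $c\in[r]$, and pick $k\geq1$ with all
$\lambda_c\in S_{k-1}$. Put
\[
 \Lambda=t_k\lambda_1\cdots\lambda_r,\qquad \nu_c=\Lambda/\lambda_c,\qquad
 C_c=\{f\in S_k:\psi(\Lambda f)=c\}.
\]
Some $\nu_cC_c$ contains a copy $B$ of $\B$. Then $B\subset t_kS_k$, and
$\lambda_cB\subseteq\Lambda C_c$ has color $c$, as does $\lambda_c$.
\end{proof}

Geometric families are checked directly.

\begin{lemma}\label{lem:geometric}
Every geometric Rado family is good.
\end{lemma}

\begin{proof}
Let $M$ be its matrix, and fix an $r$-coloring of $S$. Color
$(e_1,\dots,e_{r+1})\in\N^{r+1}$ by the list of the colors of the monomials
$t_1^{e_1}\cdots t_h^{e_h}$, $h\in[r+1]$. Apply Lemma \ref{lem:product} to the
linear Rado family of $M$. We get solutions $(e_{h,1},\dots,e_{h,s})\in\N^s$
of $Mx=0$, one for each $h\in[r+1]$, such that the color of
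$t_1^{e_{1,u_1}}\cdots t_h^{e_{h,u_h}}$ depends only on $h$. Two values $i<j$
of $h$ give the same color. Let
\[
 \lambda=\prod_{h\le i}t_h^{e_{h,1}}\in S_{j-1},\qquad
 b_u=\prod_{i<h\le j}t_h^{e_{h,u}}\in t_jS_j\quad(u\in[s]).
\]
Then $\lambda,\lambda b_1,\dots,\lambda b_s$ all have that color. For every
row $v$ we have $\sum_uM_{vu}e_{h,u}=0$ for all $h$, and hence
$\prod_ub_u^{M_{vu}}=1$. So $\{b_1,\dots,b_s\}$ is a copy of the family.
\end{proof}

The same proof works if both the linear and the geometric solutions are
required to have distinct entries. In that case the linear solutions with one
fixed ordering of their entries already form a Ramsey family. If we use only
these, the values of $b_1,\dots,b_s$ are always ordered in the same way.

We now come to the one step that involves $P$.

\begin{proposition}\label{prop:compose}
Let $\B$ be good and let $P\subset z\Q[z]$ be finite. Let $k\ge0$, let
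$S_k=C_1\cup\dots\cup C_r$ be a coloring, and let $\nu_1,\dots,\nu_r\in S_k$.
Then there are $c\in[r]$, a copy $B\subset S_k$ of $\B$, an element
$\mu\in S_k$ and a piecewise syndetic $X\subseteq S_k$ such that
\[
 (\mu X)*_PB\subseteq\nu_cC_c .
\]
\end{proposition}

\begin{proof}
By compactness, finitely many triples $(j,\lambda,B)$ suffice in Definition
\ref{def:good} for all $r$-colorings of $S$. Let $F$ be the union of the sets
$\{\lambda\}\cup B\cup\lambda B$ over these triples, and choose $\ell$ with
$F\subset S_\ell$. Once $d_1,\dots,d_j\in S_k$ have been chosen, we write
$\bar f=f(d_1,\dots,d_j)\in S_k$ for $f\in S_j$.

\begin{claim}\label{claim:chain}
There are $d_1,\dots,d_\ell\in2S_k$ and piecewise syndetic sets
$S_k\supseteq X_0\supseteq\dots\supseteq X_\ell$ such that:
\begin{enumerate}
\item[(a)] for $0\le j\le\ell$ and $f\in F\cap S_j$, the set $\bar fX_j$ is
monochromatic;
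\item[(b)] for $j\in[\ell]$, $\lambda\in F\cap S_{j-1}$, $b\in F\cap t_jS_j$,
$p\in P$ and $c\in[r]$,
\[
 X_j+\frac{p(\bar b)}{\nu_c\bar\lambda}\subseteq X_{j-1}.
\]
\end{enumerate}
\end{claim}

Assume the claim for the moment. Give each $f\in F$ the color of
$\bar fX_\ell$, and color the rest of $S$ arbitrarily. By the choice of $F$
there are $j\in[\ell]$, $\lambda\in F\cap S_{j-1}$ and a copy
$B_0\subseteq F\cap t_jS_j$ of $\B$ such that $\{\lambda\}\cup\lambda B_0$ is
a subset of $F$ of a single color $c$. Put
\[
 \mu=\nu_c\bar\lambda,\qquad X=X_\ell,\qquad B=\{\bar b:b\in B_0\}.
\]
Then $B$ is a copy of $\B$. The sets $\mu X$ and
$\mu X\bar b=\nu_c\,\overline{\lambda b}\,X_\ell$, for $b\in B_0$, lie in
$\nu_cC_c$ by the definition of our coloring. By (a), the set
$\bar\lambda X_{j-1}$ is monochromatic. It contains $\bar\lambda X_\ell$, so
it lies in $C_c$. Hence (b) gives, for $b\in B_0$ and $p\in P$,
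\[
 \mu X+p(\bar b)
 =\nu_c\bar\lambda\Big(X_\ell+\frac{p(\bar b)}{\nu_c\bar\lambda}\Big)
 \subseteq\nu_c\bar\lambda X_{j-1}\subseteq\nu_cC_c .
\]
This proves the proposition, given the claim.

\begin{proof}[Proof of Claim \ref{claim:chain}]
At each stage we can arrange (a) by shrinking $X_j$: color $x\in X_j$ by the
list of the colors of $\bar fx$, $f\in F\cap S_j$, and apply Lemma
\ref{lem:brown}. Shrinking $X_j$ preserves (b) at stage $j$. In particular,
shrinking $S_k$ gives $X_0$.

It remains to arrange (b), given $d_1,\dots,d_{j-1}$ and $X_{j-1}$. Let
$N\in\N$ be even with $NP\subset\Z[z]$, and put
\[
 D=N\nu_1\cdots\nu_r\prod_{\lambda\in F\cap S_{j-1}}\bar\lambda\ \in\ 2S_k .
\]
Take $\lambda,b,p,c$ as in (b). Since $t_j$ divides $b$, the polynomial
$b(d_1,\dots,d_{j-1},Dz)$ is divisible by $Dz$ in $R_k[z]$. Since $p$ has no
constant term and $\nu_c\bar\lambda$ divides $D/N$, it follows that
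\[
 \frac{p\big(b(d_1,\dots,d_{j-1},Dz)\big)}{\nu_c\bar\lambda}\in zR_k[z].
\]
Apply Lemma \ref{lem:vdw} to $X_{j-1}$ and these finitely many polynomials,
obtaining $n$ and $Y$. Then (b) holds with $d_j=Dn$ and $X_j=Y$.
\end{proof}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that every family in $\T$ is good. For geometric Rado families
this is Lemma \ref{lem:geometric}. In the other two cases we verify the
hypothesis of Lemma \ref{lem:reps}, so fix $S_k=C_1\cup\dots\cup C_r$ and
$\nu_1,\dots,\nu_r\in S_k$.

Suppose that $\B$ is linear. Since $\N\subseteq S_k$, some $C_c$ contains a
member $B$ of $\B$. Every evaluation of $\nu_cB$ is a dilate of $B$, so
$\nu_cB\subseteq\nu_cC_c$ is a copy of $\B$.

Next consider $\B[m,P]$, where $\B$ is good and $m\in\N$. Take $c,B,\mu,X$
from Proposition \ref{prop:compose}. By Lemma \ref{lem:vdw} with
$Q=\{z,2z,\dots,mz\}$, the set $X$ contains $x+n,\dots,x+mn$ for some
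$x\in X$ and $n\in\N$. Every evaluation of $A=\{\mu(x+in):i\in[m]\}$ consists
of $m$ distinct positive integers. Hence $A*_PB\subseteq\nu_cC_c$ is a copy of
$\B[m,P]$.

So every $\B\in\T$ is good. Finally, given a finite coloring of $\N=S_0$,
apply Proposition \ref{prop:compose} with $k=0$ and all $\nu_c=1$. It gives
$B\in\B$ and an infinite set $A=\mu X\subseteq\N$ such that $A*_PB$ is
monochromatic.
\end{proof}

\section{Open problems}

Bowen \cite{Bowen} asks whether $\{x+iy,\ xy^i:i\le k\}$ is Ramsey. Our method
does not reach this pattern, because the conclusion of Definition
\ref{def:good} fails for pairs $\{b,b^2\}$. Indeed, color each nonconstant
polynomial by the parity of the $2$-adic valuation of its degree in the last
variable that occurs in it. If $\lambda\in S_{j-1}$ and $b\in t_jS_j$, then
$\lambda b$ and $\lambda b^2$ receive different colors.

Goodness is a sufficient condition for all repeated composites of a family to
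be Ramsey. We do not know whether the first composite already decides the
matter.

\begin{question}
Let $\B$ be a family of finite sets such that $\B[\infty,P]$ is Ramsey for
every finite $P\subset z\Q[z]$. Must each family $\B[m,P]$, $m\in\N$, have the
same property?
\end{question}

\end{document}
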